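# Spatial correlation and depinning for directed polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Brownian polymer in $\mathbb R_+\times\mathbb R^d$ that is attracted by a defect line and placed in a Gaussian environment with slowly decaying spatial correlation. When the correlation decays like $|x|^{-\theta}$ with $\theta<1/27$, we prove that a weak defect does not pin the polymer, at any temperature and in any dimension. In particular there is a depinning transition in dimension $1+1$, where there is none for the pure model or for the slow bond problem. For defects with a power-law tail, we show that the critical decay exponent is $2/3+O(\theta)$. For logarithmically decaying correlation, we determine this exponent and that of the free energy exactly.

## 1. Introduction

### 1.1. Motivation and description of the model

In dimension $1+1$, an attractive line captures a Brownian path however weak the attraction is. Whether this remains true in a random environment is the polymer version of the slow bond problem of Janowsky and Lebowitz [11]. Basu, Sidoravicius and Sly [3] proved that it does for two solvable last-passage models with independent weights. We show that spatial correlation in the environment can reverse the answer.

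We use the model of Rovira and Tindel [19]. Under the law $\mathbf P$, let $\omega$ be a centered Gaussian field with covariance $(t\wedge s)Q(x-y)$, where $Q(0)=1$. The energy $H(B)=\int_0^t\omega(du,B_u)$ of a path is a centered Gaussian field (see [6] for its construction) with
$$\mathbf P[H(B)H(B')]=\int_0^tQ(B_u-B'_u)\,du .$$
Square brackets denote expectation. If $P$ is the Wiener measure and $\beta>0$, the polymer measure is
$$d\mu_t=Z_t^{-1}e^{\beta H(B)}\,dP,\qquad Z_t=P[e^{\beta H}].$$

We always assume that $1-Q(x)\le C|x|^{2\kappa}$ for some $\kappa\in(0,1]$. Write $Q(x)=\int e^{ik\cdot x}\nu(dk)$. Slow decay of the correlation is expressed by the condition
$$\nu(dk)\ge c\,|k|^{\theta-d}\,\mathbf 1_{\{|k|\le k_0\}}\,dk\quad\text{for some }c,k_0>0. \tag{$S_\theta$}$$

For examples, take $Q(x)=\int_1^\infty e^{-|x|^2/r^2}\pi(dr)$ with $\pi$ a probability measure. Then $(S_\theta)$ holds as soon as $\pi([r,2r])\ge cr^{-\theta}$ for $r\ge1$.

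- The choice $\pi(dr)\propto r^{-1-\theta}dr$ gives $Q(x)\asymp|x|^{-\theta}$, the decay studied by Lacoin [13].
- The choice $\pi(dr)\propto dr/(r\log^2(er))$ gives $Q(x)\asymp1/\log|x|$, and $(S_\theta)$ holds for every $\theta>0$.

### 1.2. Pinning and free energy

A defect is a bounded measurable function $V\ge0$ on $\mathbb R^d$. Put $I_V(B)=\int_0^tV(B_u)\,du$. The free energy gained from the defect and the critical strength are
$$f(V):=\limsup_{t\to\infty}\frac1t\,\mathbf P\big[\log\mu_t[e^{I_V}]\big]\ge0,\qquad h_c:=\inf\{h>0: f(hV)>0\}.$$
If $h<h_c$, convexity in $h$ shows that the mean of $I_V$ under the polymer measure with defect $hV$ is $o(t)$. The polymer is then delocalized. In the language of the KPZ equation, $f(hV)$ is the increase of the growth rate caused by the source $hV$.

The case $\beta=0$ is well understood [8, 13]. For $d\le2$ one has $h_c=0$. For $d\ge3$ and $V(x)\asymp|x|^{-a}$, one has $h_c>0$ when $a>2$, whereas $f(hV)\asymp h^{2/(2-a)}$ when $a<2$.

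### 1.3. Competition between the defect and the disorder

Suppose that the polymer wanders to distance $t^\xi$ and that $\log Z_t$ has fluctuations of order $t^\chi$, with $\chi=2\xi-1$. A compactly supported defect then offers a reward of order $ht^{1-d\xi}$. It should be irrelevant for small $h$ when $1-d\xi<\chi$. This criterion comes from the physics literature [2, 10, 12, 20]. For a tail $|x|^{-a}$ with $a<d$, it becomes $a>(1-\chi)/\xi$.

The following is known.

- In dimension $1+1$ with short-range disorder, the criterion is marginal. The theorem of [3] settles this case for solvable last-passage models.
- For lattice polymers with independent disorder, Alexander and Yıldırım [1] obtained bounds on $h_c$.
- Beffara, Sidoravicius and Vares [4] found a transition for a randomized growth model with a columnar defect. That model is not a polymer.
- For correlated disorder, Lacoin [13] proved $3/(4+\theta)\le\xi\le3/4$, building on Petermann [17] and Méjane [16]. The lower bound is predicted to be sharp when $d=1$ and $\theta\le1/2$ [15]. The recent papers [5, 7] concern the bulk phase transition of correlated models.

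With $\xi=3/(4+\theta)$, the criterion predicts a depinning transition in dimension $1+1$ for $\theta<1/2$, and a critical tail exponent $(2+2\theta)/3$. We know of no earlier proof of such a transition.

### 1.4. Presentation of the main results

All the results hold for every $d\ge1$ and every $\beta>0$.

**Theorem 1.1.** *Assume $(S_\theta)$ with $\theta<1/27$. If $V$ is compactly supported and bounded below by a positive constant near the origin, then*
$$0<h_c<\infty .$$

The second result shows that the disorder moves the critical tail exponent close to $2/3$.

**Theorem 1.2.** *Let $V(x)\asymp(1+|x|)^{-a}$ with $a>0$. In* (i) *and* (ii)*, assume $(S_\theta)$ with $\theta<1/27$, and set $a_0=2/3+4\theta$.*

(i) *If $a>a_0$, then $h_c>0$.*

(ii) *If $a<a_0$, then $f(hV)\le h^{a_0/(a_0-a)+o(1)}$ as $h\to0_+$.*

(iii) *If $a<2/3$, then $h_c=0$ and $f(hV)\ge h^{2/(2-3a)+o(1)}$ as $h\to0_+$. This part does not require $(S_\theta)$.*

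Letting $\theta\to0$ gives exact exponents.

**Corollary 1.3.** *Assume $(S_\theta)$ for every $\theta>0$, and let $V(x)\asymp(1+|x|)^{-a}$. If $a>2/3$, then $h_c>0$. If $a<2/3$, then*
$$f(hV)=h^{2/(2-3a)+o(1)}\qquad\text{as }h\to0_+ .$$

The restriction on $\theta$ comes only from the upper bound $\xi\le3/4$. To make this precise, let $\mu^t_{x,y}$ be the polymer measure built on the Brownian bridge $P^t_{x,y}$ from $(0,x)$ to $(t,y)$. Given $\zeta$, define
$$\mathcal R_\varepsilon(\tau):=\big\{B:\ |B_u-B_v|\le t^\varepsilon(|u-v|\vee\tau)^\zeta\ \text{ for all }u,v\in[0,t]\big\}.$$
We write $O(t^{-\infty})$ for a quantity that is $O(t^{-K})$ for every $K$. We say that $(M_\zeta)$ holds if, for every $\varepsilon>0$ and uniformly in $\tau\in[1,t]$,
$$\mathbf P\Big\{\mu^t_{0,0}\big(\mathcal R_\varepsilon(\tau)^c\big)>\exp(-t^\varepsilon\tau^{2\zeta-1})\Big\}=O(t^{-\infty}). \tag{$M_\zeta$}$$
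This is a quantitative form of $\xi\le\zeta$. We prove $(M_{3/4})$ below.

**Theorem 1.4.** *Assume $(S_\theta)$ with $\theta<1/2$, and assume $(M_\zeta)$ with $\zeta=3/(4+\theta)$. Then $h_c>0$ whenever $V(x)\le C(1+|x|)^{-a}$ with $a>(2+2\theta)/3$.*

**Remark 1.5.** Our unconditional results fall short of the predicted range $\theta<1/2$. Theorem 1.4 reaches that range, but we do not prove its hypothesis $(M_{3/(4+\theta)})$. We do not treat $\theta\ge1/2$, where $h_c=0$ is expected in dimension one. Also, $(S_\theta)$ is a spectral condition, whereas [13] assumes only pointwise bounds on $Q$.

**Remark 1.6.** The combination of a shift of the path with a change of the law of the environment is taken from [13, 17]; see [9] for related arguments on minimal surfaces. Proposition 3.1 is a localized form of Méjane's argument. The decomposition of $V$ in Section 4.3 follows [13]. The new ingredients are a bound on all moments of the occupation time (Proposition 3.2) and the renormalization step built on it (Lemma 4.2).

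The proofs are arranged as follows.

- Section 2 collects Gaussian estimates.
- Section 3 bounds the displacement and the occupation time of the polymer without defect.
- Section 4 proves the upper bounds on $f$.
- Section 5 proves Theorem 1.2(iii).

## 2. Preparatory results

Constants may depend on $d$, $\beta$, $Q$ and on fixed exponents such as $\varepsilon$ and $p$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbf P)$. For a measure $\mu$ on paths and a functional $\Phi$, set $d\mu^\Phi=e^\Phi d\mu/\mu[e^\Phi]$. For a time-dependent potential, set $I_W(B)=\int_0^tW(u,B_u)\,du$.

### 2.1. Shifts of the path and of the environment

For any deterministic continuous path $\phi$, the fields $H(\cdot+\phi)$ and $H$ have the same covariance, hence the same law. In particular, if $l$ is the linear path from $x$ to $y$, the image of $\mu^t_{x,y}$ under $B\mapsto B-l$ is distributed like $\mu^t_{0,0}$.

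If $\phi$ is Lipschitz and vanishes at $0$ and $t$, the Cameron–Martin formula gives
$$P^t_{0,0}[\Psi(B)]=P^t_{0,0}\Big[\Psi(B+\phi)\exp\Big(-\int\dot\phi\cdot dB-\tfrac12\int|\dot\phi|^2\Big)\Big]. \tag{2.1}$$

The next lemma allows us to hide a smooth potential in the environment.

**Lemma 2.1.** *Assume $(S_\theta)$. Let $W(u,x)=\int e^{ik\cdot x}\widehat W(u,k)\,dk$ be real, with $\widehat W$ supported in $\{|k|\le k_0\}$ and*
$$\|W\|^2:=\int_0^t\!\!\int|\widehat W(u,k)|^2|k|^{d-\theta}\,dk\,du<\infty .$$
*There is a centered Gaussian variable $\Omega$ with $\operatorname{Var}\Omega\le C\|W\|^2$ such that $\mathcal M:=\exp(\Omega-\frac12\operatorname{Var}\Omega)$ satisfies, for every functional $\Psi\ge0$,*
$$\mathbf P[\Psi(\beta H+I_W)]=\mathbf P[\mathcal M\,\Psi(\beta H)].$$

*Proof.* Given paths $B^j$ and real numbers $c_j$, put $g(u,k)=\sum_jc_je^{ik\cdot B^j_u}$. The variance of $\sum c_jH(B^j)$ is $\iint|g|^2d\nu\,du$, and $\sum c_jI_W(B^j)=\iint g\widehat W\,dk\,du$. By the Cauchy–Schwarz inequality and $(S_\theta)$, the map $\beta H(B)\mapsto I_W(B)$ extends to a linear form of norm at most $C\|W\|$ on the Gaussian space of $H$. Let $\Omega$ represent this form. Tilting $\mathbf P$ by $\mathcal M$ preserves the covariance of $\beta H$ and shifts its mean by $I_W$. ∎

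By scaling, if $\psi$ is a Schwartz function and $W(u,x)=c(u)\psi((x-z)/R)$, then
$$\|W\|^2=C_\psi R^\theta\int c(u)^2du. \tag{2.2}$$

### 2.2. Concentration and its consequences

Let $Y$ be a centered Gaussian field with variance at most $v$, and let $\pi$ be a finite measure on its index set. Gaussian concentration [14] shows that $L=\log\int e^Yd\pi$ satisfies
$$\mathbf P[e^{s(L-\mathbf P[L])}]\le e^{s^2v/2}\qquad(s\in\mathbb R). \tag{2.3}$$
The same bound holds for an integrable supremum of countably many such variables. By Jensen's inequality, $\mathbf P[L]$ lies between $\log\int d\pi$ and $\log\int d\pi+v/2$.

**Lemma 2.2.** *Let $\mu$ be $\mu_t$ or $\mu^t_{0,0}$. Outside an event of probability $O(t^{-\infty})$,*
$$\mu(\max_u|B_u|>t^2)\le e^{-2t}.$$

*Proof.* Let $Z$ be the corresponding partition function. Then $\mathbf P[Z\mu(\max|B_u|>t^2)]\le Ce^{\beta^2t/2-ct^3}$. By (2.3), $\mathbf P\{Z<e^{-t}\}\le e^{-ct}$. Markov's inequality concludes. ∎

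Call $V$ *admissible* if $0\le V\le2$ and $V$ is $2$-Lipschitz. Define
$$F^V_\tau(x,y):=\log P^\tau_{x,y}[e^{\beta H+I_V}],\qquad G^V_\tau(x,y):=F^V_\tau(x,y)-F^0_\tau(x,y)\ge0 .$$
The mean $\bar F(\tau):=\mathbf P[F^0_\tau(x,y)]$ does not depend on $x$ and $y$.

**Lemma 2.3.** *There is $C_0=C_0(d,\kappa)$ with the following property. Let $V$ be admissible, $1\le\tau\le t$ and $p>2d/\kappa$. Let $\Gamma$ be $G^V_\tau$ or $F^0_\tau-\bar F(\tau)$. Then $\Gamma$ has a continuous version, and for all $x_0,y_0$,*
$$\Big\|\sup_{|x-x_0|,|y-y_0|\le t^2}|\Gamma(x,y)|\Big\|_p\le Ct^{C_0/p}\Big(1+\sup_{x,y}\|\Gamma(x,y)\|_p\Big).$$

*Proof.* Take two pairs of endpoints at distance $\delta\le1$. Let $l,l'$ be the corresponding linear paths and $F,F'$ the corresponding values of $F^V_\tau$. The field $Y(B)=\beta H(B+l'-l)-\beta H(B)$ has variance at most $C\tau\delta^{2\kappa}$. With $\mu=(\mu^\tau_{x,y})^{I_V}$, Jensen's inequality gives
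$$F'-F\le C\tau\delta+\log\mu[e^Y]\le C\tau\delta+\delta^\kappa\log\mu[e^{\delta^{-\kappa}Y}].$$
The last logarithm is a difference of two log-partition functions of fields with variance at most $C\tau$. By (2.3), its $L^p$ norm is at most $C\tau$. Exchanging the two pairs, we obtain $\|F'-F\|_p\le C\tau\delta^\kappa$.

Kolmogorov's continuity theorem now bounds by $C$ the $L^p$ norm of the oscillation of $\Gamma$ on a cube of side $t^{-1/\kappa}$. The region in the statement is covered by $Ct^{2d(2+1/\kappa)}$ such cubes. Summing $p$-th powers over the cubes gives the result. ∎

## 3. Displacement and occupation time

In this section $\mu=\mu^t_{0,0}$, and $\mathbf P\mu$ is the averaged law of the path.

### 3.1. Upper bound on the displacement

**Proposition 3.1.** *The bound $(M_{3/4})$ holds for every $Q$.*

*Proof.* Let $J$ be a dyadic subinterval of $[0,t]$, of length $s$. Let $\Lambda_J$ be the tent function of height one on $J$. Let $c_J$ be the value of $B$ at the midpoint of $J$ minus the average of its values at the two ends. Then $B=\sum_Jc_J\Lambda_J$.

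Fix a unit coordinate vector $e$, of either sign, and $\lambda>0$. For $\phi=\lambda\Lambda_Je$ we have
$$\int\dot\phi\cdot dB=\frac{4\lambda}{s}\,c_J\cdot e,\qquad\frac12\int|\dot\phi|^2=\frac{2\lambda^2}{s}.$$
Markov's inequality and (2.1) yield
$$\mu(c_J\cdot e\ge\lambda)\le e^{-2\lambda^2/s}\,\frac{P^t_{0,0}[e^{\beta H(B+\phi)}]}{P^t_{0,0}[e^{\beta H(B)}]} .$$
Given the environment outside the time interval $J$, the logarithms of the numerator and of the denominator have the same law. Each satisfies (2.3) with $v=\beta^2s$. Hence
$$\mathbf P\big\{\mu(c_J\cdot e\ge\lambda)>e^{-\lambda^2/s}\big\}\le2\exp\Big(-\frac{\lambda^4}{8\beta^2s^3}\Big). \tag{3.1}$$

We apply this with
$$\lambda_s=t^{3\varepsilon/4}s^{3/4}\quad(s\ge\tau),\qquad\lambda_s=t^{3\varepsilon/4}\tau^{1/2}s^{1/4}\quad(s<\tau).$$
Put $r=1\vee(\tau/s)$. Then $\lambda_s^4/s^3=t^{3\varepsilon}r^2$ and $\lambda_s^2/s\ge t^{3\varepsilon/2}(\tau r)^{1/2}$. There are $t/s\le tr$ intervals of length $s$. We sum (3.1) over $J$ and $e$. Outside an event of probability $O(t^{-\infty})$, the paths for which some $|c_J|$ exceeds $\sqrt d\,\lambda_{|J|}$ have $\mu$-measure at most $\exp(-t^\varepsilon\tau^{1/2})$.

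For the other paths, summing over dyadic lengths $s$ gives
$$|B_u-B_v|\le C\sum_s\lambda_s\Big(1\wedge\frac{|u-v|}{s}\Big)\le Ct^{3\varepsilon/4}(|u-v|\vee\tau)^{3/4}.$$
These paths belong to $\mathcal R_\varepsilon(\tau)$ when $t$ is large. ∎

### 3.2. Moments of the occupation time

From here to the end of Section 4, we assume $(S_\theta)$ with $\theta<1/2$, and $(M_\zeta)$ with $3/(4+\theta)\le\zeta\le3/4$. Set
$$\check\xi:=\tfrac32-\zeta\big(1+\tfrac\theta2\big),\qquad\text{so that}\quad0<\check\xi\le\zeta .$$

**Proposition 3.2.** *Fix an integer $k\ge1$ and $\varepsilon>0$. For every $t\ge1$, $\ell\ge1$ and every continuous path $z$,*
$$\mathbf P\mu\Big[\Big(\int_0^t\mathbf 1_{\{|B_u-z(u)|\le\ell\}}du\Big)^k\Big]^{1/k}\le C\,\ell\,t^{1-\check\xi+\varepsilon}.$$

The idea is to move the path near one time $u$ without changing its earlier part. The shift produces a linear force. We cancel this force by a potential near the point $z(u)$. A second potential ensures that distant paths do not profit from the force. Both potentials are then hidden in the environment.

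**Lemma 3.3.** *Let $\varepsilon>0$, $\ell\ge1$, $w\ge1$, $z\in\mathbb R^d$ and $[u-w,u+w]\subset[0,t]$. Let $A$ be an event depending only on $(B_s)_{s\le u-w}$. Then, uniformly in $\ell,w,z,u$ and $A$,*
$$\mathbf P\mu(A,\ |B_u-z|\le\ell)\le Ct^{3\varepsilon}\ell\,w^{-\check\xi}\,\mathbf P\mu(A)+O(t^{-\infty}).$$

*Proof.* Put
$$R=t^\varepsilon(2w)^\zeta,\qquad L=w^{3/2}R^{-1-\theta/2}.$$
Then $ct^{-2\varepsilon}w^{\check\xi}\le L\le w^\zeta\le R$. We may assume $\ell<L$, since otherwise the bound is trivial. Write $E=A\cap\{|B_u-z|\le\ell\}$ and $\mathcal R=\mathcal R_\varepsilon(1)$.

*Step 1: the shift.* Fix a smooth function $\rho$ supported in $(-1,1)$ with $\rho(0)=1$. For $|\alpha|\le L$, let
$$\phi(s)=\alpha\,\rho((s-u)/w)\,e_1,\qquad\Phi_0(B)=\int\ddot\phi(s)\cdot B_s\,ds .$$
By (2.1) and the invariance of the law of $H$, every event $D$ satisfies
$$\mathbf P\mu(D+\phi)=\mathbf P\mu^{\Phi_0}(D). \tag{3.2}$$

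*Step 2: the compensating potential.* Fix a smooth compactly supported map $g:\mathbb R^d\to\mathbb R^d$ with $g(x)=x$ for $|x|\le4$. Fix a smooth $\psi$ with values in $[0,1]$, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. With $K=C_1|\alpha|R/w^2$, define
$$W_0(s,x)=-R\,\ddot\phi(s)\cdot g\Big(\frac{x-z}R\Big)+K\,\mathbf 1_{\{|s-u|\le w\}}\,\psi\Big(\frac{x-z}R\Big).$$
We claim that, if $C_1$ is large enough,
$$\Phi_0+I_{W_0}\le2Kw\ \text{ on }\mathcal R,\qquad\Phi_0+I_{W_0}=2Kw\ \text{ on }E\cap\mathcal R. \tag{3.3}$$

A path of $\mathcal R$ moves by at most $R$ during $[u-w,u+w]$. There are two cases.

- If it comes within $3R$ of $z$ during this interval, it stays within $4R$. Since $\int\ddot\phi=0$, the term containing $g$ then cancels $\Phi_0$. What remains is the term containing $\psi$, which is at most $2Kw$. It equals $2Kw$ for a path of $E$, because such a path stays within $\ell+R\le2R$ of $z$.
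- Otherwise the term containing $\psi$ vanishes, and
$$\Phi_0+I_{W_0}\le\int|\ddot\phi(s)|\big(|B_s-B_u|+R\sup|g|\big)ds\le C|\alpha|R/w .$$

This proves (3.3).

Let $\eta$ be an even Schwartz function whose Fourier multiplier takes values in $[0,1]$, equals $1$ near the origin and vanishes for $|k|>k_0$. Let $W$ be the spatial convolution of $W_0$ with $\eta$. All moments of $\eta$ of positive order vanish. Since $R\ge t^\varepsilon$ and $|\alpha|\le R$, Taylor's formula gives $|I_W-I_{W_0}|\le1$ for all paths once $t$ is large. By (2.2),
$$\|W\|^2\le C\alpha^2R^{2+\theta}w^{-3}\le C. \tag{3.4}$$

*Step 3: comparison of the two laws.* Set $\Phi=\Phi_0+I_W$. By (3.3), $\mu^\Phi(E\mid\mathcal R)\ge e^{-2}\mu(E\mid\mathcal R)$. It follows that
$$\mu(E)\le e^2\mu^\Phi(E)+\mu(\mathcal R^c)+\mu^\Phi(\mathcal R^c). \tag{3.5}$$
Lemma 2.1, (3.2) and (3.4) show that, for any event $D$,
$$\mathbf P\mu^\Phi(D)=\mathbf P[\mathcal M\,\mu^{\Phi_0}(D)]\le t^\varepsilon\,\mathbf P\mu(D+\phi)+\mathbf P[\mathcal M\mathbf 1_{\{\mathcal M>t^\varepsilon\}}],$$
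and the last term is $O(t^{-\infty})$.

As $|\alpha|\le w^\zeta$, we have $|\phi(s)-\phi(s')|\le C|s-s'|^\zeta$. Thus $\mathcal R^c+\phi\subset\mathcal R_{\varepsilon/2}(1)^c$ for large $t$. By $(M_\zeta)$, the last two terms of (3.5) have expectation $O(t^{-\infty})$. Therefore
$$\mathbf P\mu(E)\le e^2t^\varepsilon\,\mathbf P\mu(E+\phi)+O(t^{-\infty}).$$

Finally, let $\alpha$ range over $3\ell\mathbb Z\cap[-L,L]$. There are at least $L/(3\ell)$ such values, and the corresponding events $E+\phi$ are disjoint subsets of $A$. Averaging over $\alpha$ gives the lemma. ∎

*Proof of Proposition 3.2.* We may assume $\ell\le t$. The $k$-th moment equals
$$k!\int_{0<u_1<\dots<u_k<t}\mathbf P\mu\big(|B_{u_j}-z(u_j)|\le\ell\ \text{ for all }j\big)\,du_1\cdots du_k .$$
We remove the constraints one at a time, starting from $j=k$. For the $j$-th constraint, apply Lemma 3.3 with
$$w=(u_j-u_{j-1})\wedge(t-u_j),\qquad u_0=0 .$$
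If $w<1$, the conclusion of that lemma holds trivially. Since $\check\xi<1$, the integral of $w^{-\check\xi}$ over $u_j$ is at most $Ct^{1-\check\xi}$. The moment is thus at most $C(\ell t^{1-\check\xi+3\varepsilon})^k+O(t^{-\infty})$. As $\varepsilon$ is arbitrary, this proves the proposition. ∎

## 4. Upper bounds on the free energy

Fix $m>0$ and $\gamma$ such that
$$m(\gamma-1+\check\xi)>\zeta-\check\xi,\qquad m+\gamma<2\zeta-1,\qquad m+2\gamma<1-\theta\zeta. \tag{4.1}$$
These conditions imply $0<\gamma<1/2$ and $m<1/2$. Their solvability is checked in Section 4.3.

**Proposition 4.1.** *Let $a_1>(1-\gamma)/\zeta$. There is $\ell_0$ such that*
$$f\big(\ell^{-a_1}\mathbf 1_{\{|x|\le\ell\}}\big)=0\qquad\text{for all }\ell\ge\ell_0 .$$

We show, along a rapidly growing sequence of times, that the gain over time $t$ is at most $t^\gamma$. One step of the induction has three parts.

- We cut time into blocks. The defect contributes only in blocks where the path comes near it.
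- We dominate these contributions by a wide and shallow potential, which Lemma 2.1 hides in the environment.
- We bound the reward from this potential with Proposition 3.2.

Blocks with an unusually large gain do occur. Their independence keeps their total contribution small.

### 4.1. The renormalization step

Fix $\varepsilon>0$ small in terms of the margins in (4.1). Then fix an integer $p>\max(2d/\kappa,\,2C_0/\varepsilon,\,1/\varepsilon)$, and set
$$D(t,V):=\sup_{x,y}\|G^V_t(x,y)\|_p .$$

**Lemma 4.2.** *There is $\tau_*$ such that the following holds for $\tau\ge\tau_*$. Let $M=\lceil\tau^m\rceil$, $t=M\tau$ and $q=1+\tau^{-\varepsilon}$. Suppose that $qV$ is admissible and vanishes for $|x|>\tau^\zeta$. Then*
$$D(\tau,qV)\le\tau^\gamma\quad\Longrightarrow\quad D(t,V)\le t^\gamma .$$

*Proof.* Fix $x,y$ and write $\mu=\mu^t_{x,y}$. Let $l$ be the linear path from $x$ to $y$, and let $v=(y-x)/t$. Set
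$$R=t^\varepsilon\tau^\zeta,\qquad\lambda=t^{2\varepsilon}\tau^\gamma,$$
$$\mathcal R=\{B-l\in\mathcal R_\varepsilon(\tau)\},\qquad\mathcal T=\{\max|B-l|\le t^2\}\supset\mathcal R .$$
By $(M_\zeta)$ and Lemma 2.2, there is an event $\mathcal E$ of probability $1-O(t^{-\infty})$ on which
$$\mu(\mathcal R^c)\le\exp(-t^\varepsilon\tau^{2\zeta-1}),\qquad\mu(\mathcal T^c)\le e^{-2t}. \tag{4.2}$$
The second condition in (4.1) gives, for large $\tau$,
$$M\lambda\le\tfrac12\tau^{2\zeta-1}. \tag{4.3}$$

*Step 1: blocks with a large gain.* For $0\le i<M$, consider the gain $G^{qV}_\tau(x',y')$ computed with the environment of the block $[i\tau,(i+1)\tau]$. Let $G_i^*$ be its supremum over
$$|x'-l(i\tau)|\le t^2,\qquad|y'-l((i+1)\tau)|\le t^2 .$$
The variables $G^*_i$ are independent. By Lemma 2.3 and the hypothesis, $\|G_i^*\|_p\le t^{-\varepsilon}\lambda$ for large $\tau$.

Define $S=\sum_i(G_i^*-\lambda)_+$. Since $\varepsilon p\ge1$,
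$$\mathbf P[(G_i^*-\lambda)_+]\le\lambda^{1-p}\|G_i^*\|_p^p\le\lambda/t,\qquad\sum_i\|G^*_i\|_p^p\le\lambda^p .$$
Rosenthal's inequality [18] states that independent variables $X_i\ge0$ satisfy
$$\Big\|\sum X_i\Big\|_p\le C_p\Big(\sum\|X_i\|_1+\Big(\sum\|X_i\|_p^p\Big)^{1/p}\Big).$$
It yields
$$\|S\|_p\le C\lambda. \tag{4.4}$$

*Step 2: irregular paths.* Under $\mu$, given the positions $B_{i\tau}$, the pieces of the path in the different blocks are independent point-to-point polymers. Conditioning on these positions gives
$$\mu[e^{qI_V}\mathbf 1_{\mathcal T}]\le e^{\sum_iG_i^*}\le e^{M\lambda+S}.$$
We have $1-1/q\ge\tau^{-\varepsilon}/2$. On $\mathcal E$, Hölder's inequality, (4.2) and (4.3) therefore give
$$\mu[e^{I_V}\mathbf 1_{\mathcal R^c}]\le\mu[e^{qI_V}\mathbf 1_{\mathcal T}]^{1/q}\mu(\mathcal R^c)^{1-1/q}+e^{2t}\mu(\mathcal T^c)\le e^S+1. \tag{4.5}$$

*Step 3: regular paths.* Call block $i$ *marked* if the segment $[B_{i\tau},B_{(i+1)\tau}]$ comes within distance $2R$ of the origin. Let $N$ be the number of marked blocks. It depends only on the positions $B_{i\tau}$.

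A path of $\mathcal R$ stays within $R$ of its linear interpolation in each block. It thus meets the support of $V$ only in marked blocks. Condition on the positions again, and use $G^V_\tau\le G^{qV}_\tau$. On $\mathcal E$ we get
$$\mu[e^{I_V}\mathbf 1_{\mathcal R}]\le e^S\mu[e^{\lambda N}]\le e^S\big(\mu[e^{\lambda N}\mathbf 1_{\mathcal R}]+1\big), \tag{4.6}$$
where the second inequality follows from (4.2) and (4.3).

Fix a Schwartz function $\psi_1\ge0$ with $\psi_1\ge1$ on $\{|x|\le11\}$ and with Fourier transform supported in $\{|k|\le k_0\}$. The square of a band-limited function, suitably dilated and multiplied by a constant, has these properties. Put
$$b(x)=\frac\lambda\tau\,\psi_1(x/R).$$
We claim that
$$\lambda N\le2\lambda+I_b\qquad\text{on }\mathcal R. \tag{4.7}$$

On $\mathcal R$, each marked block contains a time $u$ with $|B_u|\le3R$. We distinguish two cases.

- If $|v|\tau\le7R$, then $|B|\le11R$ throughout each marked block. Hence $\lambda N\le I_b$.
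- Suppose that $|v|\tau>7R$. Two such times $u,u'$ with $|u-u'|\ge\tau$ would satisfy
$$|v||u-u'|\le6R+R(|u-u'|/\tau)^\zeta\le7R|u-u'|/\tau,$$
which is impossible. Any two marked blocks are therefore adjacent, and $N\le2$.

This proves (4.7). Combining (4.5), (4.6) and (4.7), we find that on $\mathcal E$
$$G^V_t(x,y)\le S+2\lambda+\log4+\log\mu[e^{I_b}]. \tag{4.8}$$

*Step 4: the wide potential.* By (2.2) and the third condition in (4.1),
$$\|b\|^2\le Ct(\lambda/\tau)^2R^\theta\le1$$
for large $\tau$. Jensen's inequality gives $0\le\log\mu[e^{I_b}]\le\mu^{I_b}[I_b]$. Using Lemma 2.1 and then the Cauchy–Schwarz inequality, we obtain
$$\big\|\log\mu[e^{I_b}]\big\|_p^p\le\mathbf P\mu^{I_b}[I_b^p]=\mathbf P\big[\mathcal M\,\mu[I_b^p]\big]\le C\,\mathbf P\mu[I_b^{2p}]^{1/2}.$$
Now $b\le C(\lambda/\tau)\sum_{j\ge0}4^{-j}\mathbf 1_{\{|x|\le2^jR\}}$. We apply Proposition 3.2 to $B-l$ with $z=-l$, and sum over $j$ by Minkowski's inequality. This gives
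$$\big\|\log\mu[e^{I_b}]\big\|_p\le C\,\frac\lambda\tau\,R\,t^{1-\check\xi+\varepsilon}. \tag{4.9}$$

Outside $\mathcal E$ we use the bound $G^V_t\le2t$. From (4.4), (4.8) and (4.9),
$$\|G^V_t(x,y)\|_p\le Ct^{4\varepsilon}\tau^\gamma\big(1+\tau^{\zeta-1}t^{1-\check\xi}\big).$$
Recall that $t\asymp\tau^{1+m}$. The first condition in (4.1) is equivalent to
$$\gamma+\zeta-1+(1+m)(1-\check\xi)<(1+m)\gamma .$$
Since also $\gamma>0$, the bound is at most $t^\gamma$ when $\varepsilon$ is small and $\tau$ is large. No constant depends on $x$, $y$ or $V$. ∎

### 4.2. Proof of Proposition 4.1

It suffices to treat the larger potential
$$V(x)=\ell^{-a_1}\min\{1,(2-|x|/\ell)_+\}.$$
Define
$$\tau_0=(2\ell)^{1/\zeta},\qquad\tau_{n+1}=\tau_n\lceil\tau_n^m\rceil,\qquad q_n=\prod_{j\ge n}(1+\tau_j^{-\varepsilon}).$$
For $\ell$ large, we have $\tau_0\ge\tau_*$ and $q_0\le2$. Since $a_1>(1-\gamma)/\zeta$, we also have
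$$D(\tau_0,q_0V)\le2\ell^{-a_1}\tau_0\le\tau_0^\gamma .$$
Lemma 4.2 gives, by induction, $D(\tau_n,V)\le D(\tau_n,q_nV)\le\tau_n^\gamma$ for every $n$.

We now pass to the free endpoint and to arbitrary large $t$. Choose $n$ with $\tau_{n+1}\le t<\tau_{n+2}$, and put $\tau=\tau_n$. Then $\tau=o(t)$ and $t\le\tau^3$.

Cut $[0,t]$ into $\lfloor t/\tau\rfloor$ blocks of length $\tau$ and a remainder. Let $G_i^*$ be the supremum of the gain of $V$ in block $i$ over endpoints of norm at most $t^2$. Lemma 2.3 gives $\mathbf P[G_i^*]\le C\tau^{\gamma+2\varepsilon}$. Conditioning on the positions at the ends of the blocks,
$$\mu_t[e^{I_V}]\le e^{\tau+\sum_iG_i^*}+e^t\mu_t(\max|B_u|>t^2).$$
By Lemma 2.2 and the bound $I_V\le t$, we conclude that
$$\mathbf P\big[\log\mu_t[e^{I_V}]\big]\le\tau+Ct\,\tau^{\gamma+2\varepsilon-1}+O(1)=o(t).\qquad∎$$

### 4.3. Proofs of Theorems 1.1, 1.2(i)–(ii) and 1.4

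We first solve (4.1).

*The unconditional case.* Let $\theta<1/27$. By Proposition 3.1 we may take $\zeta=3/4$, so that $\check\xi=3/4-3\theta/8$. Take $m=3\theta$. At $\gamma=1/2-3\theta$, the first condition in (4.1) reads
$$3\theta\Big(\frac14-\frac{27\theta}8\Big)>\frac{3\theta}8,$$
which holds because $\theta<1/27$. All three conditions therefore hold when $\gamma$ is slightly smaller than $1/2-3\theta$. So Proposition 4.1 applies to every $a_1>a_0=2/3+4\theta$.

*The setting of Theorem 1.4.* Here $\check\xi=\zeta$ and $1-\theta\zeta=2(2\zeta-1)$. Thus (4.1) holds for any $\gamma\in(1-\zeta,2\zeta-1)$ and small $m$. This interval is nonempty because $\theta<1/2$. So Proposition 4.1 applies to every $a_1>(2-2\zeta)/\zeta=(2+2\theta)/3$.

Now let $V(x)\le C(1+|x|)^{-a}$, and fix an $a_1$ to which Proposition 4.1 applies. Fix $j_0\ge1$ with $2^{j_0}\ge\ell_0$. For every $J\ge j_0$,
$$hV\le\sum_{j=j_0}^JC'h\,2^{-ja}\mathbf 1_{\{|x|\le2^j\}}+C'h\,2^{-Ja},$$
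where $C'$ does not depend on $h$ or $J$. Hölder's inequality with the weights $1/(2j^2)$, whose sum is less than one, gives
$$f(hV)\le\sum_{j=j_0}^J\frac1{2j^2}\,f\big(2j^2C'h\,2^{-ja}\mathbf 1_{\{|x|\le2^j\}}\big)+C'h\,2^{-Ja}. \tag{4.10}$$
By Proposition 4.1, the $j$-th term vanishes if $2j^2C'h\le2^{-j(a_1-a)}$.

If $a>a_1$ and $h$ is small, this holds for all $j$. Letting $J\to\infty$ gives $f(hV)=0$. This proves Theorem 1.2(i), Theorem 1.4 and the inequality $h_c>0$ in Theorem 1.1.

If $a<a_1$, the terms vanish up to an index $J$ with $2^J=h^{-1/(a_1-a)+o(1)}$. Then (4.10) gives $f(hV)\le h^{a_1/(a_1-a)+o(1)}$. Letting $a_1\downarrow a_0$ proves Theorem 1.2(ii).

It remains to show that $h_c<\infty$ in Theorem 1.1. Suppose that $V\ge c$ on a ball centered at the origin. Restrict to paths that stay in this ball and apply Jensen's inequality. This gives $\mathbf P[\log P[e^{\beta H+hI_V}]]\ge(ch-C)t$ for large $t$. Since $\mathbf P[\log Z_t]\le\beta^2t/2$, we have $f(hV)>0$ for large $h$. ∎

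## 5. Lower bound on the free energy

We prove Theorem 1.2(iii) by bringing the polymer back to the origin at all multiples of a large time $\tau$. Each return costs at most $\tau^{1/2+o(1)}$, and each excursion earns at least $h\tau^{1-3a/4-o(1)}$.

Fix a small $\varepsilon>0$. For $j\in\mathbb Z^d$, let $\square_j=j+[0,1)^d$.

*The cost of the returns.* Let $F^*(j,j')$ be the supremum of $F^0_\tau$ over $\square_j\times\square_{j'}$. By (2.3) and Lemma 2.3, applied with $t=\tau$ and $p$ large,
$$\mathbf P[F^*(j,j')]\le\bar F(\tau)+C\tau^{1/2+\varepsilon}.$$
Take $s=\tau^{-1/2}$. Applying (2.3) to the supremum gives
$$\mathbf P[e^{sF^*(j,j')}]\le\exp(s\bar F(\tau)+C\tau^\varepsilon).$$

Let $\pi(j)=\sup_{x\in\square_0}P(x+B_\tau\in\square_j)$. Gaussian tail bounds give $\sum_j\pi(j)^s\le C\tau^d$. Decompose $Z_{n\tau}$ according to the cubes visited at the times $i\tau$. Using $(\sum x_i)^s\le\sum x_i^s$ and the independence of the blocks, we get
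$$\mathbf P[Z_{n\tau}^s]\le\Big(C\tau^d\exp(s\bar F(\tau)+C\tau^\varepsilon)\Big)^n .$$
By Jensen's inequality,
$$\mathbf P[\log Z_{n\tau}]\le n\big(\bar F(\tau)+C\tau^{1/2+\varepsilon}\big). \tag{5.1}$$

*The reward.* Let $x,y\in\square_0$. By Proposition 3.1, a path with law $\mathbf P\mu^\tau_{x,y}$ stays within $2\tau^{3/4+\varepsilon}$ of the origin with probability at least $1/2$. Hence
$$\mathbf P[F^{hV}_\tau(x,y)]\ge\bar F(\tau)+h\,\mathbf P\mu^\tau_{x,y}[I_V]\ge\bar F(\tau)+ch\,\tau^{1-a(3/4+\varepsilon)}.$$

In the partition function with defect at time $n\tau$, keep only the paths with $B_{i\tau}\in\square_0$ for all $i\le n$. The heat kernel between two points of $\square_0$ is at least $c\tau^{-d/2}$. Jensen's inequality for the uniform measure on $\square_0^n$ gives
$$\mathbf P\big[\log P[e^{\beta H+hI_V}]\big]\ge n\big(\bar F(\tau)+ch\,\tau^{1-a(3/4+\varepsilon)}-C\log\tau\big). \tag{5.2}$$

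Subtract (5.1) from (5.2) and let $n\to\infty$. For all large $\tau$,
$$f(hV)\ge ch\,\tau^{-a(3/4+\varepsilon)}-C\tau^{-1/2+\varepsilon}.$$
Since $a<2/3$, the number $\delta=1/2-3a/4-(1+a)\varepsilon$ is positive for small $\varepsilon$. Choose $\tau=C'h^{-1/\delta}$ with $C'$ large. Then, for small $h$,
$$f(hV)\ge c\,h^{1/(2\delta)}>0 .$$
In particular $h_c=0$. Finally $1/(2\delta)\to2/(2-3a)$ as $\varepsilon\to0$, which completes the proof. ∎
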